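# The sharp effect of the gamma hyperprior on the error of hierarchical Bayesian MAP estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanz-Alonso and Waniorek bounded the reconstruction error of MAP estimators with gamma hyperpriors by comparing the penalty with a decomposable norm. We prove a deterministic theorem that contains their main theorem and gives smaller bounds in all three of their models. For Gaussian forward maps, in the sparse and group-sparse models, we determine the error up to constants for each sufficiently sparse signal:
$$
\|\hat u-u^\star\|^2\asymp\sum_j\min\{|u_j^\star|,\Lambda\}^2+\frac{\sigma^2\eta^2d}{n\Lambda^2},\qquad \Lambda=\lambda+\frac{\eta d}{n},
$$
provided $\Lambda$ exceeds the usual noise threshold. This identifies the largest hyperparameter $\eta$ compatible with the minimax rate. It is polynomially larger than the previously guaranteed value.

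## 1. Setting and previous results

We observe $y=Au^\star+\varepsilon$ with $A\in\mathbb R^{n\times d}$. Put $X=A/\sqrt n$ and $\nu=\varepsilon/\sqrt n$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm.

Let $P:\mathbb R^d\to\mathbb R$ be convex. For $\lambda>0$, let $\hat u$ minimize
$$\tfrac1{2n}\|y-Au\|^2+\lambda P(u).$$
For $\lambda=0$, let $\hat u$ minimize $P$ subject to $Au=y$. In both cases the optimality conditions give $\hat\xi\in\mathbb R^n$ with
$$
X(\hat u-u^\star)+\lambda\hat\xi=\nu,\qquad X^T\hat\xi\in\partial P(\hat u).\tag{1}
$$
Restricted strong convexity (RSC) for a norm $R$, with $\kappa>0$ and $\tau\ge0$, means
$$
\|Xh\|^2\ge\kappa\|h\|^2-2\tau^2R(h)^2\qquad\text{for all }h.\tag{2}
$$

### The hierarchical models

Let $D_j\in\mathbb R^{p_j\times d}$, $1\le j\le k$, be the row blocks of a matrix $D$ with $D^TD=I$, and put $p=\max_jp_j$. We write $|\cdot|$ for the Euclidean norm of one block, $\|x\|_1=\sum_j|x_j|$ and $\|x\|_\infty=\max_j|x_j|$. The vector $x_S$ keeps the blocks in $S$ and sets the others to zero.

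A conditionally Gaussian prior with gamma hyperpriors [1, 2] gives the penalty
$$
P_\eta(u)=\sum_{j=1}^k\phi(D_ju),\qquad
\phi(x)=\frac1{\sqrt2}\min_{\theta>0}\Big\{\frac{|x|^2}{2\theta}+\theta-\eta\log\theta\Big\},\qquad\eta>0.
$$
The three models of [1] are:

- sparsity: $D=I$, $p=1$;
- group sparsity: $D=I$ (we take identity group covariances, as [1] does for Gaussian maps);
- sparsity in a tight frame $W$: $D=W^T$, $p=1$.

### The best previous bound

Let $R$ be a norm with dual $R^*$, and $M$ a subspace such that $R(u+v)=R(u)+R(v)$ for $u\in M$, $v\in M^\perp$. Put $\Psi_M=\sup_{u\in M\setminus0}R(u)/\|u\|$. Call $P$ *approximately decomposable* if
$$
(1-c_1^L)R-c_2^L\le P\le(1+c_1^U)R+c_2^U
$$
with nonnegative constants, $c_1^L<1/4$ and $c_1^U\le1$. (In all examples of [1], $c_1^U=0$.) Put $c_i=c_i^L+c_i^U$.

The main theorem of Sanz-Alonso and Waniorek [1] extends that of Negahban et al. [3]. It states that (2), $\tau\Psi_M\le\sqrt\kappa/32$ and $\lambda\ge2R^*(X^T\nu)$ imply
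$$
\|\hat u-u^\star\|^2\lesssim\frac{\lambda^2\Psi_M^2}{\kappa^2}+\frac\lambda\kappa(T+b)+\frac{\tau^2}\kappa(T+b)^2,\tag{3}
$$
where $T=R(u^\star_{M^\perp})$ and $b=c_1R(u^\star_M)+c_2$. For $P_\eta$ with $\eta<1/2$ and a support set $S$, they obtain
$$
b\asymp\eta\|(Du^\star)_S\|_1+k\eta\log(1/\eta).\tag{4}
$$
I know of no later improvement.

For Gaussian maps, $s$-sparse signals and $\lambda\asymp\sqrt{\log d/n}$, this bound is of order $s\lambda^2$ only if
$$
\eta\log(1/\eta)\lesssim s\lambda/d.\tag{5}
$$
(The Gaussian corollaries in the arXiv version of [1] print $\min\{\varphi,\varphi^2\}$, with $\varphi\asymp\lambda b$, where (3) gives $\varphi+\varphi^2$. The printed form would replace the right side of (5) by $\sqrt s/d$, still below the threshold found here.)

Small $\eta$ may slow the alternating algorithm that computes $\hat u$, and [1] asks about this tradeoff. Corollary 4 determines its statistical side for Gaussian maps.

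### Related work

The sparse minimax rate is $\sigma^2s\log(ed/s)/n$ [4], and the Lasso attains it [5]. Signal-dependent upper and lower bounds for $\ell_1$ methods are studied in [6, 7, 8]. We claim nothing new for the Lasso limit $\eta=0$. Exact asymptotics for general convex penalties are known when $d/n$ is fixed [9], whereas here $d/n$ is unbounded.

Our proofs draw on three known ideas: primal–dual witnesses [10], the sparse-plus-dense splitting of a Huber function [11], and the implicit regularization produced by many weak directions [12].

## 2. Results

Given a norm $R$, put $H_0=R$ and
$$H_\mu(h)=\min_{h=h'+h''}\{R(h')+\|h''\|^2/\mu\}\qquad(\mu>0).$$

**Definition.** Let $\mu,\Psi,\delta\ge0$ and $\gamma\ge1$. We call $(u_0,\xi_0)\in\mathbb R^d\times\mathbb R^n$ a *reference pair* with parameters $(\mu,\gamma,\Psi,\delta)$ if, for all $h$ and all $q\in\partial P(u_0+h)-X^T\xi_0$,
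$$
\mu\|q\|^2+H_\mu(h)\le\gamma\langle q,h\rangle+\Psi\|h\|+\delta.\tag{6}
$$

Let $L_-=\lambda_{\min}(XX^T)$ and $L_+=\max\{\kappa,\|X\|^2\}$.

**Theorem 1 (general penalties).** Assume (2), and let $(u_0,\xi_0)$ be a reference pair with $\tau\Psi\le\sqrt\kappa/4$. Put $\Lambda_\pm=\lambda+\mu L_\pm$, assume $\Lambda_->0$, and set
$$
r=\nu-X(u_0-u^\star)-\lambda\xi_0,\qquad\bar\delta=\delta+\gamma^2\|r\|^2/\Lambda_-.
$$
Then, with an absolute constant $C$,
$$
\|\hat u-u_0\|^2\le C\Big(\frac{\Lambda_+^2\Psi^2}{\kappa^2}+\frac{\Lambda_+\bar\delta}\kappa+\frac{\tau^2\bar\delta^2}\kappa\Big).
$$

The bound (3) is the special case $\mu=0$, $u_0=u^\star$, $\xi_0=\nu/\lambda$; see Section 3. The main gain comes from taking $\mu\asymp\eta$ and including in $u_0$ the dense vector with which the estimator fits the noise.

**Theorem 2 (arbitrary forward maps).** Let $P=P_\eta$ with any $\eta>0$. Let $|S|=s$ and $T=\|(Du^\star)_{S^c}\|_1$. Assume (2) for $R=\|D\cdot\|_1$, and assume $\tau\sqrt s\le\sqrt\kappa/32$, $\lambda>0$ and $\lambda\ge2\|DX^T\nu\|_\infty$.

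**(a)** The bound (3) holds with $s$ in place of $\Psi_M^2$ and $b=k\eta$.

**(b)** If $D=I$ and $\tau\sqrt s\le\sqrt\kappa/408$, it holds with $b=k\eta\min\{1,\eta L_+/\lambda\}$.

**(c)** The term $\lambda b/\kappa$ in (b) is sharp. For $D=I$, $p=1$, any $d\ge2$, $L\ge3$ and $\eta\le\lambda/4$, there is an instance with $\kappa=s=1$, $\tau=T=0$, $L_+\le L$ and
$$\|\hat u-u^\star\|^2\gtrsim\lambda d\eta\min\{1,\eta L/\lambda\}.$$

Compared with (4), part (a) removes the logarithm, the signal amplitude and the restriction on $\eta$. It does not require decomposability of $\|D\cdot\|_1$, which can fail for redundant frames. Part (c) shows that a polynomial gain needs more information about $A$ than RSC.

### Gaussian forward maps

Suppose the rows of $A$ are independent $N(0,\Sigma)$ with $K^{-1}I\preceq\Sigma\preceq KI$. Let $\varepsilon\ne0$ be any fixed vector and put $\sigma=\|\varepsilon\|/\sqrt n$. Any noise independent of $A$ is covered by conditioning. For $\varepsilon\sim N(0,I)$ we have $\sigma\in[1/2,2]$ with probability $1-2e^{-cn}$.

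For $\lambda\ge0$, $\eta>0$ and an integer $1\le s\le k$, define
$$
\Lambda=\lambda+\frac{\eta d}n,\qquad V=\frac{\sigma\eta}\Lambda\sqrt{\frac dn},\qquad\ell_s=p+\log\frac{ek}s .
$$
Consider the conditions
$$
d\ge2n,\qquad n\ge C_0s\ell_s,\qquad n\Lambda^2\ge C_0\sigma^2\ell_s.\tag{7}
$$

**Theorem 3 (sharp error).** Let $P=P_\eta$. There are $C_0,C,c>0$, depending only on $K$, such that each statement below holds with probability at least $1-Ce^{-cn}-e^{-cn\Lambda^2/\sigma^2}$.

**(a) All three models.** Under (7), simultaneously for all $u^\star\in\mathbb R^d$,
$$
\|\hat u-u^\star\|^2\le C\Big(s\Lambda^2+\frac1s\min_{|S|=s}\|(Du^\star)_{S^c}\|_1^2+V^2\Big).
$$

**(b) Matching bounds.** Let $D=I$ and $d\ge C_0n$. Fix $u^\star$, put $s_\Lambda=\sum_j\min\{|u^\star_j|^2/\Lambda^2,1\}$, and assume (7) for $s=\max\{1,\lceil s_\Lambda\rceil\}$. Then
$$
c\,(s_\Lambda\Lambda^2+V^2)\le\|\hat u-u^\star\|^2\le C\,(s_\Lambda\Lambda^2+V^2).
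$$

**Corollary 4 (the threshold for $\eta$).** Let $D=I$, $p=1$, $d\ge C_0n$ and $n\ge C_0s\ell_s$. Put
$$
\lambda_s=\sigma\sqrt{\ell_s/n},\qquad\eta_*=\sigma\min\Big\{\frac{\sqrt{n\ell_s}}d,\ \ell_s\sqrt{\frac s{nd}}\Big\}.
$$
Each bound below holds with probability at least $1-Ce^{-cn}-s/d$.

1. If $\eta\le\eta_*$ and $\lambda=\sqrt{C_0}\lambda_s$, then $\|\hat u-u^\star\|^2\le Cs\lambda_s^2$ for all $s$-sparse $u^\star$. This is the minimax rate.
2. If $\eta=\Gamma\eta_*$ with $\Gamma\ge C_0$, then for every $\lambda\ge0$ there is an $s$-sparse $u^\star$ with $\|\hat u-u^\star\|^2\ge c\,\Gamma s\lambda_s^2$.
3. If $\lambda=0$ and $\eta=\sqrt{C_0}\,n\lambda_s/d$, then $\|\hat u-u^\star\|^2\le C(s\lambda_s^2+\sigma^2n/d)$ for all $s$-sparse $u^\star$.

For comparison with (5),
$$\eta_*=\frac{s\lambda_s}d\,\min\Big\{\frac ns,\sqrt{\frac{d\ell_s}s}\Big\}.$$
For example, take $s=\sigma=1$ and $d=n^2$. Up to logarithms, (5) requires $\eta\lesssim n^{-5/2}$, while $\eta_*\asymp n^{-3/2}$. At $\eta=\eta_*$, the bound (3)–(4) diverges, but the squared error is $O(\log n/n)$.

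The rate in part 3 is optimal among interpolators; Muthukumar et al. [13] attain it by a two-stage procedure. Rates within logarithmic factors, in restricted regimes, were obtained for $\ell_q$ interpolation [14] and for a gradient-descent scheme [15]. See also [16] on $\ell_q$ interpolation.

**Scope.** The lower bounds are proved only for $D=I$. Theorem 3 uses both spectral bounds on $\Sigma$, and it does not describe the range $n\Lambda^2\ll\sigma^2\ell_s$.

## 3. Proof of Theorem 1

Put $h=\hat u-u_0$ and $\zeta=\hat\xi-\xi_0$. By (1), $Xh+\lambda\zeta=r$, and $q=X^T\zeta$ is admissible in (6). It satisfies
$$\|q\|^2\ge L_-\|\zeta\|^2,\qquad\langle q,h\rangle=\langle\zeta,r\rangle-\lambda\|\zeta\|^2.$$
Since $\gamma\ge1$, (6) gives
$$\Lambda_-\|\zeta\|^2+H_\mu(h)\le\gamma\|\zeta\|\|r\|+\Psi\|h\|+\delta.$$
By Young's inequality,
$$
\tfrac12\Lambda_-\|\zeta\|^2+H_\mu(h)\le B:=\Psi\|h\|+\bar\delta.\tag{8}
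$$
Hence we can write
$$
h=h'+h'',\qquad R(h')\le B,\qquad\|h''\|^2\le\mu B,\tag{9}
$$
with $h''=0$ if $\mu=0$.

Each of $\|r\|^2$, $\|Xh''\|^2$, $\kappa\|h''\|^2$ and $\frac12\lambda^2\|\zeta\|^2$ is at most $\Lambda_+B$. Apply (2) to $h'$ and use $Xh'=r-\lambda\zeta-Xh''$:
$$
\sqrt\kappa\|h\|\le\|Xh'\|+\sqrt2\,\tau B+\sqrt\kappa\|h''\|\le(3+\sqrt2)\sqrt{\Lambda_+B}+\sqrt2\,\tau B.
$$
Since $\tau\Psi\le\sqrt\kappa/4$, the term $\sqrt2\tau\Psi\|h\|$ can be absorbed on the left. This gives $\sqrt\kappa\|h\|\le7\sqrt{\Lambda_+B}+3\tau\bar\delta$. Therefore
$$\kappa\|h\|^2\le98\Lambda_+(\Psi\|h\|+\bar\delta)+18\tau^2\bar\delta^2,$$
and Young's inequality finishes the proof. ∎

**Recovery of (3).** Assume the hypotheses of (3), and take $u_0=u^\star$ and $\xi_0=\nu/\lambda$. Then $r=0$. Decomposability and the triangle inequality give
$$R(u^\star+h)\ge R(u^\star_M)+R(h_{M^\perp})-T-R(h_M).$$
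Approximate decomposability then gives
$$
P(u^\star+h)-P(u^\star)\ge\tfrac34R(h_{M^\perp})-R(h_M)-3T-b\ge\tfrac34R(h)-\tfrac74\Psi_M\|h\|-3T-b.
$$
For $q$ as in (6), convexity bounds the left side by $\langle q+X^T\xi_0,h\rangle\le\langle q,h\rangle+\frac12R(h)$. So (6) holds with parameters $(0,4,7\Psi_M,12T+4b)$. Since $7/32<1/4$, Theorem 1 yields (3).

## 4. Reference pairs for the gamma hyperprior

Put $a=\eta/\sqrt2$ and $t(x)=a+\sqrt{a^2+|x|^2}$. The minimizing variance in $\phi(x)$ is $\theta=t(x)/\sqrt2$, and $t^2-2at=|x|^2$. Hence $z=\nabla\phi(x)$ satisfies
$$
z=\frac x{t(x)},\qquad|z|^2=1-\frac{2a}{t(x)},\qquad x=\frac{2az}{1-|z|^2},\qquad\langle z,x\rangle\ge|x|-a.\tag{10}
$$
The Jacobian of $z\mapsto x$ is symmetric, with eigenvalues between $2a$ and $2a(1+|z|^2)/(1-|z|^2)^2$. The upper value is at most $5a$ for $|z|\le1/2$, and at most $17a$ for $|z|\le3/4$.

On one block, define $\chi(x)=\min_{x''}\{|x-x''|+|x''|^2/a\}$. This function is $1$-Lipschitz, and $\chi(x)\le\min\{|x|,|x|^2/a\}$.

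**Lemma 5.** If $z=\nabla\phi(x)$, $z_0=\nabla\phi(x_0)$ and $|z_0|\le1/2$, then
$$a|z-z_0|^2+\chi(x-x_0)\le33\langle z-z_0,x-x_0\rangle.$$

*Proof.* Write $t=t(x)$, $t_0=t(x_0)$ and $I_0=\langle z-z_0,x-x_0\rangle$. Since $x=tz$ and $x_0=t_0z_0$,
$$I_0=\frac{t+t_0}2|z-z_0|^2+\frac{t-t_0}2\big(|z|^2-|z_0|^2\big).$$
The last term is nonnegative by (10). Thus $I_0\ge2a|z-z_0|^2$.

If $|z|>3/4$, then $|z-z_0|\ge1/4$, so $I_0\ge(t+t_0)/32\ge|x-x_0|/32$.

If $|z|\le3/4$, integrating the Jacobian gives $x-x_0=Y(z-z_0)$ with $Y$ symmetric and $0\prec Y\preceq17aI$. Hence $I_0\ge|x-x_0|^2/(17a)$.

In both cases $\chi(x-x_0)\le32I_0$. ∎

Next truncate the gradient by setting
$$\psi(x)=\frac x{\min\{t(x),8a/3\}}.$$
We have $|\psi(x)|\le1/2$ exactly when $|x|\le4a/3$, and there $\psi=\nabla\phi$. Elsewhere $\psi(x)=3x/(8a)$. Thus $\psi$ is an odd, continuous radial field whose Jacobian, off one sphere, has spectrum in $[1/(5a),1/(2a)]$.

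Apply $\psi$ blockwise. The map $v\mapsto D^T\psi(Dv)$ is the gradient of a $1/(5a)$-strongly convex function. It therefore has an inverse $G:\mathbb R^d\to\mathbb R^d$, which is odd and $5a$-Lipschitz.

Also, $D^T\psi(Dv)=Y_vv$ for a symmetric matrix $Y_v$ with spectrum in $[3/(8a),1/(2a)]$. Consequently
$$
\|G(g)\|\le3a\|g\|,\qquad2a\|g\|^2\le\langle g,G(g)\rangle\le3a\|g\|^2.\tag{11}
$$
Define the norm $R_D(h)=\min\{\|x\|_1:D^Tx=h\}$. For $D=I$ it equals $\|h\|_1$.

**Lemma 6.** Given $\xi_0\in\mathbb R^n$, put
$$
v=G(X^T\xi_0),\quad w=\psi(Dv),\quad J=\{j:|w_j|>\tfrac12\},\quad N=\sum_{j\in J}|w_j|^2.
$$
Let $\bar u\in\mathbb R^d$, $S\subset\{1,\dots,k\}$ and $m=|S|+N$. Then $(\bar u+v,\xi_0)$ is a reference pair for $P_\eta$ and $R_D$, with
$$
\mu=a,\qquad\gamma=33,\qquad\Psi=102\sqrt m,\qquad\delta=9am+51\|(D\bar u)_{S^c}\|_1.
$$

*Proof.* Put $z_j=\nabla\phi(D_j(\bar u+v+h))$. Since $D^Tw=X^T\xi_0$, we have $q=D^T(z-w)$. Hence
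$$\|q\|\le\|z-w\|,\qquad\langle q,h\rangle=\sum_j\langle z_j-w_j,D_jh\rangle.$$
Splitting each block of $Dh$ and applying $D^T$ shows that $H_a(h)\le\sum_j\chi(D_jh)$. It therefore suffices to bound the sum of
$$F_j=a|z_j-w_j|^2+\chi(D_jh)-33\langle z_j-w_j,D_jh\rangle.$$

For $j\notin S\cup J$, apply Lemma 5 with $x_0=D_jv$ and $x-x_0=D_jh+D_j\bar u$. Since $\chi$ is $1$-Lipschitz and $|z_j-w_j|\le3/2$, we get $F_j\le51|D_j\bar u|$.

For $j\in S\cup J$, use $|z_j|\le1$ to get
$$F_j\le a(1+|w_j|)^2+34(1+|w_j|)|D_jh|.$$
Finally, $\sum_{S\cup J}(1+|w_j|)^2\le9m$ and $\|Dh\|=\|h\|$. Cauchy–Schwarz completes the proof. ∎

## 5. Proof of Theorem 2

**(a)** Take $u_0=u^\star$, $\xi_0=\nu/\lambda$ and $w=DX^T\xi_0$. Then $r=0$ and $|w_j|\le1/2$. Put $x_j=D_j(u^\star+h)$ and $z_j=\nabla\phi(x_j)$, so that $q=D^T(z-w)$.

By (10), $\langle z_j-w_j,x_j\rangle\ge\frac12|x_j|-a$. Since $|z_j-w_j|\le3/2$,
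$$\langle z_j-w_j,D_jh\rangle\ge\tfrac12|D_jh|-2|D_ju^\star|-a.$$
Use this for $j\notin S$, and use the lower bound $-\frac32|D_jh|$ for $j\in S$. Summing gives
$$\|Dh\|_1\le2\langle q,h\rangle+4\sqrt s\|h\|+4T+2ak.$$
Now apply Theorem 1 with $\mu=0$.

**(b)** By (a) we may assume $\eta L_+\le\lambda$, so $b=k\eta^2L_+/\lambda$. Apply Lemma 6 with $\xi_0=\nu/\lambda$ and $\bar u=u^\star$. As $D=I$, we have $w=X^T\xi_0$, and so $N=0$.

By (11), $\|v\|^2\lesssim k\eta^2\le\lambda b/\kappa$. Moreover $r=-Xv$ and $\lambda\le\Lambda_\pm\le2\lambda$, so $\bar\delta\lesssim as+T+b$. Apply Theorem 1. The terms arising from $as$ are $O(\lambda^2s/\kappa^2)$, because $a\le\lambda/\kappa$ and $\tau^2s\le\kappa$. The inequality $\|\hat u-u^\star\|\le\|\hat u-u_0\|+\|v\|$ finishes the proof.

**(c)** Let $x=8a/15$, so that $\phi'(x)=1/4$ and $x\le\lambda/8$. Put
$$\beta=\min\Big\{L-2,\frac\lambda{4x}\Big\},\qquad\rho=\sqrt{\frac\beta{d-1}},\qquad U=\frac{(d-1)\rho x}2.$$
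Take $n=d$, $f=(-1,\rho,\dots,\rho)$ and $X=(I+ff^T)^{1/2}$. Then $I\preceq X^TX\preceq LI$.

Let $u^\star=(-U,0,\dots,0)$ and $u=(0,x,\dots,x)$. Since $\langle f,u-u^\star\rangle=U$,
$$X^TX(u-u^\star)=(x+\beta x/2)\,(0,1,\dots,1).$$
Define $\nu$ by $X^T\nu=X^TX(u-u^\star)+\lambda\nabla P_\eta(u)$. Then $u=\hat u$, and
$$\|X^T\nu\|_\infty\le\lambda/8+\lambda/8+\lambda/4=\lambda/2.$$
The squared error is at least $U^2=(d-1)\beta x^2/4\gtrsim d\min\{L\eta^2,\lambda\eta\}$. ∎

## 6. Gaussian estimates

In Sections 6 and 7, the constants $c,C$ depend only on $K$, and not on $C_0$. We assume (7) with $C_0$ large. We use two standard facts [17, 18].

- If $Z$ is standard Gaussian and $f$ is $\beta$-Lipschitz, then $\operatorname{Var}f(Z)\le\beta^2$ and $\mathbb P(f(Z)>\mathbb Ef(Z)+t)\le e^{-t^2/(2\beta^2)}$.
- If $n_1\ge n_2$, all singular values of an $n_1\times n_2$ standard Gaussian matrix lie within $\sqrt{n_2}+t$ of $\sqrt{n_1}$, with probability at least $1-2e^{-t^2/2}$.

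The first lemma is the usual restricted isometry argument, in the form for frames of [19].

**Lemma 7.** Let $m_0=\lfloor n/(64\ell_s)\rfloor$. With probability at least $1-Ce^{-cn}$:

1. The spectrum of $XX^T$ lies in $[cd/n,Cd/n]$.
2. If $h=D^Tx$ and $x$ has at most $m_0$ nonzero blocks, then $\|h\|/(2\sqrt K)\le\|Xh\|\le\frac32\sqrt K\|h\|$.
3. RSC holds for $R_D$ with $\kappa=1/(8K)$ and $\tau^2=2K/m_0$.

*Proof.* Part 1 follows from the singular value bound and $d\ge2n$.

For part 2, note that $s\le m_0\le k$, since $kp\ge d$. There are at most $(ek/m_0)^{m_0}\le e^{n/64}$ supports of size $m_0$. Each gives a subspace of dimension at most $m_0p\le n/64$. On each such subspace,
$$\tfrac12\|\Sigma^{1/2}h\|\le\|Xh\|\le\tfrac32\|\Sigma^{1/2}h\|$$
with probability at least $1-2e^{-n/32}$. Take a union bound.

For part 3, let $h=D^Tx$ with $\|x\|_1=R_D(h)$. Sort the blocks of $x$ by decreasing norm, and group them into pieces $x^{(0)},x^{(1)},\dots$ of $m_0$ blocks. Then $\sum_{i\ge1}\|x^{(i)}\|\le\|x\|_1/\sqrt{m_0}$. Applying part 2 to each piece gives
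$$\|Xh\|\ge\frac{\|h\|}{2\sqrt K}-\frac{2\sqrt K\,R_D(h)}{\sqrt{m_0}}.$$
Rearrange and square. ∎

On this event, with $\mu=a$ and $C_0$ large, (7) gives
$$
\Lambda_\pm\asymp\Lambda,\qquad a\le\Lambda n/d,\qquad\tau^2s\le C/C_0,\qquad\tau V\le\tau\sigma\le\Lambda.\tag{12}
$$

The next lemma is the key step. The vector $Xv$ can have norm of order $\sigma$, much larger than $\|v\|$. However, it is almost parallel to the noise, so choosing the length of $\xi_0$ correctly cancels its large component.

**Lemma 8.** There is a deterministic $\xi_0$ with the following properties. Define $v$ and $N$ as in Lemma 6, and put $r_0=\nu-Xv-\lambda\xi_0$. With probability at least $1-Ce^{-cn}-e^{-cn\Lambda^2/\sigma^2}$,
$$
\|v\|+\|r_0\|\le CV,\qquad N\le se^{-cC_0}.\tag{13}
$$
For each fixed $u'\in\mathbb R^d$, with probability at least $1-Ce^{-cn}$,
$$
\|Xu'\|\le C\|u'\|,\qquad|\langle u',v\rangle|\le C\sqrt{n/d}\;V\|u'\|.\tag{14}
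$$

*Proof.* Let $\bar\nu=\nu/\sigma$ and $g=X^T\bar\nu$. Then $g=\Sigma^{1/2}Z/\sqrt n$ with $Z$ standard Gaussian in $\mathbb R^d$. Let $\Pi$ be the projection onto the centered ball of radius $\rho=2\sqrt{Kd/n}$. We have $\Pi g=g$ with probability at least $1-e^{-d/2}$. Also $\mathbb E\|\Pi g\|^2\asymp d/n$, because $\|\Pi g\|^2\ge\min\{\|Z\|^2,d\}/(Kn)$.

*Choice of $\xi_0$.* For $\alpha>0$, put $f_\alpha(g)=\langle\Pi g,G(\alpha\Pi g)\rangle$. By (11), the continuous function $\alpha\mapsto\lambda\alpha+\mathbb Ef_\alpha(g)$ lies between $c\Lambda\alpha$ and $C\Lambda\alpha$. So there is $\alpha\asymp\sigma/\Lambda$ with
$$\lambda\alpha+\mathbb Ef_\alpha(g)=\sigma.$$
Set $\xi_0=\alpha\bar\nu$, so that $v=G(\alpha g)$. When $\Pi g=g$, we have $\|v\|\le3a\alpha\rho\le CV$.

*The residual.* When $\Pi g=g$,
$$\langle\bar\nu,r_0\rangle=\mathbb Ef_\alpha(g)-f_\alpha(g).$$
By (11) and the Lipschitz bound on $G$, the function $f_\alpha$ is $8a\alpha\rho$-Lipschitz in $g$. Thus $|f_\alpha-\mathbb Ef_\alpha|\le a\alpha\rho\le CV$ with probability at least $1-2e^{-n/(128K)}$.

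The component of $r_0$ orthogonal to $\bar\nu$ is $-(I-\bar\nu\bar\nu^T)Xv$. The matrix $(I-\bar\nu\bar\nu^T)X$ is independent of $g$, and hence of $v$. Given $g$, this component is centered Gaussian with covariance at most $(K\|v\|^2/n)I$. Its norm is at most $2\sqrt K\|v\|$ with probability at least $1-e^{-n/2}$.

*The bound on $N$.* Each $w_j=\psi(D_jG(\alpha g))$ is an odd function of $Z$, with Lipschitz constant at most
$$\beta=\tfrac52\alpha\sqrt{K/n}\le C\sigma/(\Lambda\sqrt n).$$
Its coordinates therefore have mean zero and variance at most $\beta^2$. By (7), $\mathbb E|w_j|\le\beta\sqrt p\le1/4$. Hence $\mathbb P(|w_j|>t)\le e^{-t^2/(8\beta^2)}$ for $t\ge1/2$.

Put $\omega=e^{-1/(64\beta^2)}$. Integrating the tail gives
$$\mathbb EN\le k(\tfrac14+8\beta^2)\,\omega^2\le k\omega^2.$$
By Markov's inequality, $N\le k\omega$ with probability at least $1-\omega$. Finally, $\omega\le e^{-cn\Lambda^2/\sigma^2}\le(s/(ek))^{cC_0}$. So $k\omega\le se^{-cC_0}$ once $cC_0\ge1$.

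*Proof of (14).* The first bound is concentration of a Gaussian norm. For the second, $\langle u',v\rangle$ is odd in $Z$ and $5a\alpha\sqrt{K/n}\,\|u'\|$-Lipschitz. Its absolute value is thus at most $5a\alpha\sqrt K\|u'\|$ with probability at least $1-2e^{-n/2}$. It remains to note that $a\alpha\asymp V\sqrt{n/d}$. ∎

## 7. Proof of Theorem 3

Work on the event of Lemma 7 and (13), which does not depend on $u^\star$. Given $\bar u$ and $S$, put
$$m=|S|+N,\qquad h=\hat u-\bar u-v,\qquad r=r_0+X(u^\star-\bar u).$$
If $\tau\sqrt m\le\sqrt\kappa/408$, then Lemma 6 and Theorem 1 give
$$
\|h\|^2\le C(\Lambda^2m+\Lambda\bar\delta+\tau^2\bar\delta^2),\qquad
\bar\delta\le C\Big(am+\|(D\bar u)_{S^c}\|_1+\frac{\|r\|^2}\Lambda\Big).\tag{15}
$$

### Part (a)

Take $\bar u=u^\star$ and any $S$ of size $s$, and put $T=\|(Du^\star)_{S^c}\|_1$. Then $m\le2s$, so (15) applies by (12), with $\bar\delta\le C(\Lambda s+T+V^2/\Lambda)$. Use
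$$\Lambda T\le s\Lambda^2+T^2/s,\qquad\tau^2\le1/s,\qquad\tau V\le\Lambda.$$
These give $\|h\|^2\le C(s\Lambda^2+T^2/s+V^2)$. Since $\hat u-u^\star=h+v$ and $\|v\|\le CV$, part (a) follows.

### Part (b): upper bound

Let $\vartheta\in(0,1/12]$ be a constant, to be fixed at the end in terms of $K$. We then choose $C_0$ large in terms of $K$ and $\vartheta$. The constants $C$ below depend on neither $\vartheta$ nor $C_0$. Put
$$
S=\{j:|u^\star_j|>\vartheta\Lambda\},\quad\bar u=u^\star_S,\quad u'=u^\star_{S^c},\quad T=\|u'\|,\quad E=\|\hat u-u^\star\|,
$$
and assume also (14) for this $u'$.

We have $|S|\le s_\Lambda/\vartheta^2$ and $T^2\le s_\Lambda\Lambda^2\le|S|\Lambda^2+T^2$. The quantity $N$ is either zero or larger than $1/4$. So (13) forces $N=0$ when $s=1$. When $s\ge2$, we have $s\le2s_\Lambda$. Thus, for large $C_0$,
$$
N\le\vartheta^2s_\Lambda,\quad n/d\le\vartheta^2,\quad a\le\vartheta^2\Lambda,\quad|S|\le m_0,\quad\tau\sqrt m\le\sqrt\kappa/408.
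$$
Define $Q>0$ by $Q^2=\Lambda^2m+T^2+V^2$. Then
$$
s_\Lambda\Lambda^2+V^2\le Q^2\le3\vartheta^{-2}(s_\Lambda\Lambda^2+V^2),\qquad\Lambda^2N\le\vartheta^2Q^2,\qquad\tau^2Q^2\le3\Lambda^2.
$$
It suffices to show that $E$ and $Q$ are comparable.

By (13) and (14), $\|r\|\le C(T+V)$. Hence
$$\Lambda\bar\delta\le C\vartheta^2Q^2+C(T+V)^2\le CQ^2.$$
Now (15) gives $\|h\|\le CQ$. Since $\hat u-u^\star=h+v-u'$, we obtain $E\le CQ$.

### Part (b): lower bound

We have $\|h\|\le E+T+CV$. So the quantity $B=102\sqrt m\|h\|+\bar\delta$ of (8) satisfies
$$
\Lambda B\le CQ(E+T+V)+C\vartheta^2Q^2\le CQ^2.\tag{16}
$$
We bound the three parts of $Q$ in turn.

*Small blocks.* By (9) and (16), $h=h'+h''$ with $\|h'\|_1\le CQ^2/\Lambda$ and $\|h''\|\le C\vartheta Q$. Since $\|u'\|_\infty\le\vartheta\Lambda$, it follows that $\langle u',h\rangle\le C\vartheta Q^2$. By (14), $\langle u',v\rangle\le C\vartheta Q^2$. Therefore
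$$T^2=\langle u',u^\star-\hat u\rangle+\langle u',h+v\rangle\le TE+C\vartheta Q^2,$$
and so
$$
T\le E+C\sqrt\vartheta\,Q.\tag{17}
$$

*Fitted noise.* Let $z=X^T\hat\xi=\nabla P_\eta(\hat u)$. By (10), $2a|z_j|\le|\hat u_j|$ and $|z_j|\le1$. Lemma 7(1) gives
$$ca\sqrt{d/n}\,\|\hat\xi\|\le a\|z\|\le E+T+a\sqrt{|S|}.$$
By (1) and Lemma 7(1), $\sigma\le C\sqrt{d/n}\,E+\lambda\|\hat\xi\|$. Multiplying by $\eta\sqrt{d/n}/\Lambda$ yields
$$
V\le C\big(E+T+a\sqrt{|S|}\big).\tag{18}
$$
Since $a\sqrt{|S|}\le\vartheta^2Q$, (17) and (18) imply
$$
T+V\le CE+C\sqrt\vartheta\,Q.\tag{19}
$$

*Large blocks.* At most $4E^2/(\vartheta\Lambda)^2$ indices satisfy $|\hat u_j-u^\star_j|>\vartheta\Lambda/2$. At most $4N$ indices lie in $J$. Every other $j\in S$ has $|\hat u_j|\ge\vartheta\Lambda/2\ge6a$. For such $j$,
$$|z_j|\ge\frac{|\hat u_j|}{2a+|\hat u_j|}\ge\frac34,\qquad\text{so}\qquad|z_j-w_j|\ge\frac14.$$
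Here $z-w=X^T\zeta$ with $\zeta=\hat\xi-\xi_0$. By Lemma 7(2) and (8),
$$\|(z-w)_S\|^2\le C\|\zeta\|^2\le CB/\Lambda.$$
Counting the three kinds of indices gives
$$
\Lambda^2|S|\le4\vartheta^{-2}E^2+4\Lambda^2N+C\Lambda B.\tag{20}
$$

*Conclusion.* Add $\Lambda^2N+T^2+V^2$ to (20). Use $T^2+V^2\le Q(T+V)$, (16) and (19) to get
$$Q^2\le4\vartheta^{-2}E^2+CQE+C\sqrt\vartheta\,Q^2.$$
Fix $\vartheta$ so that $C\sqrt\vartheta\le1/2$. Then $Q\le C'E$ with $C'$ depending only on $K$. ∎

## 8. Proof of Corollary 4

Enlarge $C_0>1$ if necessary so that (7) implies $e^{-cn\Lambda^2/\sigma^2}\le s/d$. Write $\eta_*=\min\{\eta_1,\eta_2\}$, where
$$\eta_1=\frac{n\lambda_s}d,\qquad\eta_2=\frac{\lambda_s^2}\sigma\sqrt{\frac{sn}d}.$$
Then
$$\Lambda=\lambda+\lambda_s\frac\eta{\eta_1},\qquad V^2=s\lambda_s^2\Big(\frac\eta{\eta_2}\Big)^2\frac{\lambda_s^2}{\Lambda^2}.$$

In part 1, $\Lambda\asymp\lambda_s$ and $V^2\le s\lambda_s^2$. In part 3, $\Lambda=\sqrt{C_0}\lambda_s$ and $V^2=\sigma^2n/d$. Both follow from Theorem 3(a).

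For part 2, suppose first that $\Lambda^2\ge\Gamma\lambda_s^2$. Let $u^\star$ have $s$ entries equal to $\Lambda$ and all others zero. Theorem 3(b) gives squared error at least $cs\Lambda^2\ge c\,\Gamma s\lambda_s^2$.

Otherwise $\eta\le\sqrt\Gamma\,\eta_1<\Gamma\eta_1$. Hence $\eta=\Gamma\eta_2$, and $V^2\ge\Gamma s\lambda_s^2$. Take $u^\star=0$. The derivation of (18) used only (1), (10) and Lemma 7(1), so it holds for every $\lambda\ge0$ and $\eta>0$. With $S=\emptyset$ and $T=0$, it gives $\|\hat u\|^2\ge cV^2\ge c\,\Gamma s\lambda_s^2$. ∎
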